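\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand{\proofend}{\hspace*{\fill}$\Box$\par\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\zero}{\mathbf{0}}

\title{Most norms have few unit distances: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Matou\v{s}ek's theorem that, under most norms in
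the plane (in the sense of Baire category), $n$ points span
$O(n\log n\log\log n)$ unit distances. At no extra cost it yields the sharp
bound $\frac d2\,n\log_2 n$ in $\R^d$, due to Alon, Buci\'c, and Sauermann.
The earlier proofs approximate the unit ball by a polytope and move its
facets. We instead add a few seminorms to the given norm, and observe that
the coefficients to be avoided form a Lipschitz image of a cube of lower
dimension.
\end{abstract}

\section{Introduction}

How often can the distance $1$ occur among $n$ points of a normed space?
For a norm $\|.\|$ on $\R^d$, let $u_{\|.\|}(n)$ be the largest number of
unordered pairs at distance $1$ in an $n$-point set. Erd\H{o}s \cite{Erd}
posed the question for the Euclidean plane. There the classical upper bound
is $O(n^{4/3})$ \cite{SST}, and his conjectured bound $n^{1+o(1)}$ was
disproved in 2026 (see \cite{Remarks}). For some strictly convex planar norms
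the order $n^{4/3}$ is attained, as Valtr \cite{Val} showed.

Typical norms behave differently. Matou\v{s}ek \cite{Mat} proved that most
norms on $\R^2$ satisfy $u_{\|.\|}(n)=O(n\log n\log\log n)$. Alon, Buci\'c,
and Sauermann \cite{ABS} improved the bound to $\frac d2\,n\log n$, for most
norms on $\R^d$ (all logarithms are binary). This is asymptotically optimal,
since Greilhuber, Schildkraut, and Tidor \cite{GST} established the lower
bound $(\frac d2-o(1))\,n\log n$ for every norm. Here we give a simpler proof
of both upper bounds.

Let us fix $d\ge2$ and explain the word ``most''. We identify each norm on
$\R^d$ with its unit ball, and we write $\BB$ for the space of all these balls
with the Hausdorff metric $d_H$. Convergence in $\BB$ is the same as uniform
convergence of the norms on bounded sets.\footnote{Both $B_\nu\to B$ and the
convergence of the norms mean that for each $\eps\in(0,1)$ we eventually have
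$(1-\eps)B\subseteq B_\nu\subseteq(1+\eps)B$. Indeed, let $B$ lie between the
Euclidean balls of radii $r$ and $R$ around $\zero$. The inclusions give
$d_H(B_\nu,B)\le\eps R$. Conversely, $d_H(B_\nu,B)\le\eps r$ gives
$B_\nu\subseteq B+\eps B$ and $B\subseteq B_\nu+\eps B$, and the inclusions
follow by comparing the maxima of linear functions on these sets. In terms of
norms, the inclusions read
$(1-\eps)\|\yy\|_\nu\le\|\yy\|\le(1+\eps)\|\yy\|_\nu$, and
$\frac1R\le\|\yy\|\le\frac1r$ on the Euclidean unit sphere.}
A subset of $\BB$ is \emph{nowhere dense} if its closure has empty interior,
and \emph{meager} if it is a countable union of nowhere dense sets. A property
holds for \emph{most norms} if it fails only on a meager set.

\begin{theorem}[Matou\v{s}ek; Alon, Buci\'c, and Sauermann]\label{t:main}
Most norms $\|.\|$ on $\R^d$ satisfy
\[
u_{\|.\|}(n)\le \frac d2\,n\log n\qquad\mbox{for all }n\ge1.
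\]
In particular, most norms on $\R^2$ satisfy
$u_{\|.\|}(n)<2n\log n\log\log n$ for all $n\ge3$, and among them there is a
smooth and strictly convex one.
\end{theorem}

The second sentence is the main theorem of \cite{Mat}. It follows from the
first because $\log\log3>\frac12$. For the existence assertion, and only
there, we use the same two classical facts as \cite{Mat}: the complement of a
meager subset of $\BB$ is dense (see \cite{Gru}), and most norms are smooth
and strictly convex (Klee \cite{Klee}).

Like its predecessors, the proof has a combinatorial and a geometric part.
They are linked by the following condition. The \emph{rank} of a finite set
$S\subset\R^d$ is the dimension of its linear span over $\Q$. We call a finite
set $U\subset\R^d$ \emph{sparse} if
\[
|S|\le d\cdot\operatorname{rank}S\qquad\mbox{for all }S\subseteq U.
\]
In Section~\ref{s:count} we show that a sparse set of vectors accounts for at
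most $\frac d2\,n\log n$ differences among $n$ points. In
Sections~\ref{s:semi} and~\ref{s:proof} we show that under most norms, every
finite set of pairwise non-parallel unit vectors is sparse. This plan is due
to Matou\v{s}ek, as is its underlying reason: $k$ unit vectors of rank $\ell$
impose $k$ equations on $d\ell$ unknowns. Both intermediate statements, in the
form used here, come from \cite{ABS}; see also \cite{ABD}, where the second one
is applied to the Hadwiger--Nelson problem.

The main simplification is in the geometric part. In \cite{Mat} and
\cite{ABS} one bounds the angles between the unit vectors from below,
constructs a polytope with small facets close to the unit ball, and translates
the facets. One must then control all the ways in which the vectors can be
distributed among the facets, and transfer the conclusion to all nearby
bodies. None of these steps is needed below. Our exceptional sets are closed
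by compactness, and we leave them by passing from $\|\yy\|$ to
\[
\|\yy\|+t_1|\langle\ba_1,\yy\rangle|+\cdots+t_k|\langle\ba_k,\yy\rangle|,
\qquad t_1,\ldots,t_k\ge0.
\]
This is automatically a norm, and the $k$ equations are linear in
$t_1,\ldots,t_k$, so we can simply solve them. Testing genericity along a
finite-dimensional family is a standard device in transversality and
prevalence arguments (see, e.g., \cite{HSY}), but we have not seen it used in
this way for unit distances.

The argument does not exhibit a specific norm with few unit distances. Nor does
it answer Matou\v{s}ek's question about the $\ell_p$ norms, since adding a
seminorm takes us out of that class.

\section{Counting differences in a sparse set}\label{s:count}

No norm appears in this section.

\begin{prop}\label{p:count}
Let $P\subset\R^d$ have $n\ge1$ points and let $U\subset\R^d$ be sparse. Then
there are at most $\frac d2\,n\log n$ pairs $(\pp,\uu)\in P\times U$ with
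$\pp+\uu\in P$.
\end{prop}

As in \cite{ABS}, we pass to $\Q$-independent vectors that account for at
least a $\frac1d$ fraction of the pairs; we use the standard analysis of the
greedy algorithm for matroids. For independent vectors the required bound is
an edge-isoperimetric inequality in the grid (see Bollob\'as and Leader
\cite{BL}). We prove it directly, by a multiplicative form of the familiar
entropy argument.

\heading{Proof. }
Write $U=\{\uu_1,\ldots,\uu_k\}$, let $m_j$ be the number of $\pp\in P$ with
$\pp+\uu_j\in P$, and choose the numbering so that
$m_1\ge\cdots\ge m_k\ge m_{k+1}:=0$. Let $V_j$ be the $\Q$-span of
$\uu_1,\ldots,\uu_j$, with $V_0=\{\zero\}$, and let
$J:=\{j:\uu_j\notin V_{j-1}\}$. Sparseness gives $j\le d\cdot\dim_\Q V_j$,
and $\dim_\Q V_j=|J\cap\{1,\ldots,j\}|$. Summing by parts, we get
\begin{equation}\label{e:greedy}
\sum_{j=1}^k m_j=\sum_{j=1}^k j\,(m_j-m_{j+1})
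\le d\sum_{j=1}^k(\dim_\Q V_j)(m_j-m_{j+1})=d\sum_{j\in J}m_j.
\end{equation}

Now set $s_j(\pp):=|P\cap(\pp+V_j)|$ and $\Pi_j:=\prod_{\pp\in P}s_j(\pp)$.
Then $1=\Pi_0\le\Pi_1\le\cdots\le\Pi_k\le n^n$. We claim that
\begin{equation}\label{e:growth}
\Pi_j\ge4^{m_j}\,\Pi_{j-1}\qquad\mbox{for }j\in J.
\end{equation}
To see this, split $P$ into maximal arithmetic progressions with difference
$\uu_j$, allowing single points. A progression $R$ with $h$ points contributes
$h-1$ to $m_j$. Its points lie in one coset of $V_j$, so $s_j$ has a constant
value $s$ on $R$. Within that coset they lie in distinct cosets of $V_{j-1}$,
because $\uu_j\notin V_{j-1}$. Hence $\sum_{\pp\in R}s_{j-1}(\pp)\le s$. The
inequality between the arithmetic and geometric means, together with
$h^h\ge4^{h-1}$ (valid for every integer $h\ge1$), yields
\[
\prod_{\pp\in R}s_j(\pp)=s^h\ge h^h\prod_{\pp\in R}s_{j-1}(\pp)
\ge4^{h-1}\prod_{\pp\in R}s_{j-1}(\pp).
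\]
Multiplying over all the progressions gives (\ref{e:growth}).

It follows that $\prod_{j\in J}4^{m_j}\le n^n$, that is,
$\sum_{j\in J}m_j\le\frac12\,n\log n$, and (\ref{e:greedy}) finishes the proof.
\proofend

\section{Seminorms with independent values}\label{s:semi}

The next lemma provides the seminorms that we will add. It is a form of the
classical fact that a zonotope determines its generating segments.

\begin{lemma}\label{l:semi}
If $\uu_1,\ldots,\uu_k\in\R^d$ are nonzero and pairwise non-parallel, then
there are $\ba_1,\ldots,\ba_k\in\Q^d$ for which the matrix
$\bigl(|\langle\ba_j,\uu_i\rangle|\bigr)_{i,j=1}^k$ is invertible.
\end{lemma}

\heading{Proof. }
It suffices to show that the possible columns
$\bigl(|\langle\ba,\uu_i\rangle|\bigr)_{i=1}^k$, $\ba\in\Q^d$, span $\R^k$. Let
$(c_1,\ldots,c_k)$ be orthogonal to all of them. By continuity,
\[
c_1|\langle\ba,\uu_1\rangle|+\cdots+c_k|\langle\ba,\uu_k\rangle|=0
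\qquad\mbox{for all }\ba\in\R^d.
\]
Fix $i$. The hyperplanes $\uu_1^\perp,\ldots,\uu_k^\perp$ are distinct, so some
point of $\uu_i^\perp$ lies on none of the others. At that point every term of
the sum other than the $i$th is a differentiable function of $\ba$, while
$|\langle\ba,\uu_i\rangle|$ is not. Thus $c_i=0$.
\proofend

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We say that a norm is \emph{bad} if it has $k$ pairwise non-parallel unit
vectors of rank $\ell$, for some $k>d\ell$.

A norm that is not bad satisfies the bound in the theorem. Indeed, given an
$n$-point set $P$, let $U$ contain one vector from each pair $\pm\uu$ of unit
vectors occurring as differences of points of $P$. The vectors of $U$ are
pairwise non-parallel, and so $U$ is sparse. The pairs counted in
Proposition~\ref{p:count} are exactly the unit distances in $P$.

It remains to cover the bad norms by countably many nowhere dense sets. A
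\emph{pattern} $\tau$ consists of integers $\ell\ge1$ and $k>d\ell$, linear maps
$L_1,\ldots,L_k\colon\R^{d\ell}\to\R^d$ with rational matrices, vectors
$\ba_1,\ldots,\ba_k\in\Q^d$, and a closed cube $K\subset\R^{d\ell}$ with
rational vertices, such that the matrix
\[
A(\xx):=\bigl(|\langle\ba_j,L_i\xx\rangle|\bigr)_{i,j=1}^k
\]
is invertible for all $\xx\in K$. There are countably many patterns. Let
$\MM_\tau$ be the set of all norms $\|.\|$ for which some $\xx\in K$ satisfies
\[
\|L_1\xx\|=\cdots=\|L_k\xx\|=1.
\]

Every bad norm belongs to some $\MM_\tau$. Indeed, let $\uu_1,\ldots,\uu_k$
witness that it is bad, and concatenate the $\ell$ vectors of a basis of their
$\Q$-span into $\xx_0\in\R^{d\ell}$. Then $\uu_i=L_i\xx_0$ for suitable rational
$L_i$. Lemma~\ref{l:semi} supplies $\ba_1,\ldots,\ba_k$ with
$\det A(\xx_0)\ne0$, and by continuity we can take for $K$ any sufficiently
small rational cube containing $\xx_0$. So the following lemma completes the
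proof.

\begin{lemma}\label{l:nowd}
For every pattern $\tau$, the set $\MM_\tau$ is closed and has empty interior.
\end{lemma}

\heading{Proof. }
Let norms $\|.\|_\nu\in\MM_\tau$, with corresponding points $\xx_\nu\in K$,
converge to a norm $\|.\|$. Passing to a subsequence, we may assume
$\xx_\nu\to\xx\in K$. The norms converge uniformly on bounded sets, and so
$\|L_i\xx\|=\lim_\nu\|L_i\xx_\nu\|_\nu=1$ for all $i$. Thus $\MM_\tau$ is closed.

Now let $\|.\|$ be an arbitrary norm. For
$\bt=(t_1,\ldots,t_k)\in[0,\infty)^k$, the formula
\[
\|\yy\|_\bt:=\|\yy\|+\sum_{j=1}^k t_j\,|\langle\ba_j,\yy\rangle|
\]
defines a norm, which tends to $\|.\|$ as $\bt\to\zero$. The $k$ equations
$\|L_i\xx\|_\bt=1$ can be written as $A(\xx)\bt=\bb(\xx)$, where
$\bb(\xx):=(1-\|L_i\xx\|)_{i=1}^k$. Therefore $\|.\|_\bt\in\MM_\tau$ exactly
when $\bt$ lies in the image of the map
\[
F\colon K\to\R^k,\qquad F(\xx):=A(\xx)^{-1}\bb(\xx).
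\]

The entries of $A(\xx)$ and $\bb(\xx)$ are bounded Lipschitz functions on $K$,
and $|\det A(\xx)|$ is bounded away from $0$ there, by compactness. By
Cramer's rule, $F$ is Lipschitz. Since $k>d\ell$, the image $F(K)$ has measure
zero in $\R^k$: if we cut $K$ into $N^{d\ell}$ equal cubes, the image of each
has diameter $O(1/N)$, so $F(K)$ has measure $O(N^{d\ell-k})$, which tends to
$0$ as $N\to\infty$.

Consequently, for every $\eps>0$ there is a point
$\bt\in[0,\eps]^k\setminus F(K)$. Hence $\|.\|$ is a limit of norms outside
$\MM_\tau$, and so $\MM_\tau$ has empty interior. This proves the lemma and
Theorem~\ref{t:main}.
\proofend

\begin{thebibliography}{99}

\bibitem{Remarks}
N.~Alon, T.~F. Bloom, W.~T. Gowers, D.~Litt, W.~Sawin, A.~Shankar,
J.~Tsimerman, V.~Wang, and M.~M. Wood.
Remarks on the disproof of the unit distance conjecture.
arXiv:2605.20695, 2026.

\bibitem{ABD}
N.~Alon, M.~Buci\'c, and J.~Davies.
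Hadwiger--Nelson problem for typical norms.
arXiv:2609.36220, 2026.

\bibitem{ABS}
N.~Alon, M.~Buci\'c, and L.~Sauermann.
Unit and distinct distances in typical norms.
\emph{Geom. Funct. Anal.} 35 (2025), 1--42. arXiv:2302.09058.

\bibitem{BL}
B.~Bollob\'as and I.~Leader.
Edge-isoperimetric inequalities in the grid.
\emph{Combinatorica} 11 (1991), 299--314.

\bibitem{Erd}
P.~Erd\H{o}s.
On sets of distances of $n$ points.
\emph{Amer. Math. Monthly} 53 (1946), 248--250.

\bibitem{GST}
J.~Greilhuber, C.~Schildkraut, and J.~Tidor.
More unit distances in arbitrary norms.
arXiv:2410.07557, 2024.

\bibitem{Gru}
P.~M. Gruber.
\emph{Convex and Discrete Geometry}. Springer, Berlin, 2007.

\bibitem{HSY}
B.~R. Hunt, T.~Sauer, and J.~A. Yorke.
Prevalence: a translation-invariant ``almost every'' on infinite-dimensional
spaces.
\emph{Bull. Amer. Math. Soc.} 27 (1992), 217--238.

\bibitem{Klee}
V.~Klee.
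Some new results on smoothness and rotundity in normed linear spaces.
\emph{Math. Ann.} 139 (1959), 51--63.

\bibitem{Mat}
J.~Matou\v{s}ek.
The number of unit distances is almost linear for most norms.
\emph{Adv. Math.} 226 (2011), 2618--2628. arXiv:1007.1095.

\bibitem{SST}
J.~Spencer, E.~Szemer\'edi, and W.~T. Trotter.
Unit distances in the Euclidean plane.
In \emph{Graph Theory and Combinatorics}, pages 293--303. Academic Press, 1984.

\bibitem{Val}
P.~Valtr.
Strictly convex norms allowing many unit distances and related touching
questions. Manuscript, Charles University, Prague, 2005.

\end{thebibliography}

\end{document}
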